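\documentclass[10pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Percolation Hamiltonians via one resolvent bound]{The density of states of percolation Hamiltonians via one resolvent bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veseli\'c proved that the integrated density of states of a percolation Hamiltonian jumps exactly at the energies which almost surely carry a finitely supported eigenfunction. For the adjacency operator he showed that the finite volume approximants converge also at the jumps. We derive both statements from a single observation: the resolvents of the finite and of the infinite system agree on a subspace whose codimension is at most the size of the boundary. The resulting trace bound is uniform up to the real axis, and therefore controls the jumps as well as the weak limit. We obtain convergence uniformly in the energy, on amenable graphs, for arbitrary ergodic potentials, bounded or not, and on the infinite cluster too. We also give short proofs of the explicit description of the jumps and of the log-H\"older estimate at algebraic energies.
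\end{abstract}

\maketitle

\section{Introduction: Jumps of the integrated density of states}

In quantum percolation one deletes random sites of a lattice and studies the adjacency operator of what is left. The model goes back to de~Gennes, Lafore and Millot \cite{dGLM}. Kirkpatrick and Eggarter \cite{KE} found that even the infinite cluster carries eigenfunctions of finite support. Chayes, Chayes, Franz, Sethna and Trugman \cite{CCFST} argued that such states make the integrated density of states (IDS) jump on a dense set.

The main result of Veseli\'c's paper \cite{Ves} has two parts. The first identifies the jumps with the energies of finitely supported eigenstates, on the whole percolation graph and on the infinite cluster \cite[Thms.~2.3, 3.3]{Ves}. The second says that, for the adjacency operator, the normalised eigenvalue counting functions converge to the IDS at every energy \cite[Cors.~2.5, 3.5]{Ves}. The proof takes the existence of the IDS as known, treats the first part by unique continuation, and treats the second by number theoretic estimates of L\"uck \cite{Lue} and Farber \cite{Far}.

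\medskip

Later work removed the number theory and established uniform convergence. One approach cuts a large volume into tiles and applies a Banach space valued ergodic theorem or Glivenko--Cantelli theory \cite{LMV,PS,SSV,KSSV}. On general amenable groups it relies on Ornstein--Weiss quasi-tilings. The simplest proof known to us, and the one closest to ours, is that of Lenz and Veseli\'c \cite{LV}, which has a precursor for periodic operators in \cite{MSY}. It applies to bounded operators and makes two separate comparisons between finite and infinite volume. Continuous functions of the operator are handled by counting closed paths and polynomial approximation. Eigenprojections are handled by a two-sided dimension count for the eigenspace in finite volume and for the truncated eigenspace in infinite volume. A further argument with equivariant dimensions yields the finitely supported eigenfunctions. That paper covers more geometries than we do, and shows in addition that these eigenfunctions span the eigenspace. See \cite{Vep} for a recent extension of the latter result to unimodular networks.

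\medskip

Here both comparisons are replaced by one inequality, Lemma~\ref{l-main}, whose proof takes five lines. For the restriction $H^\Lambda$ of $H$ to a finite set $\Lambda$ it reads
\[
\im z\;\big|\Tr (H^\Lambda-z)^{-1}-\Tr[\chi_\Lambda (H-z)^{-1}]\big|\le 2\,|\text{boundary of }\Lambda| .
\]
At fixed $z$ this gives weak convergence. The right side does not depend on $z$, so letting $z$ tend to a real energy gives convergence of the jump at that energy. The subspace used in the proof also contains the finitely supported eigenfunctions. We need no moments, tilings or unique continuation, and no prior existence theorem for the IDS. The norm of $H$ never enters, so the unbounded potentials admitted in \cite{Ves} cost nothing extra. Beyond the spectral theorem, the only inputs are the pointwise ergodic theorem and the continuity theorem for Stieltjes transforms.

Several ingredients are not new. Comparing resolvents at a fixed non-real $z$ is a standard way to obtain the weak limit, see \cite[\S5.4]{Kir}, and \cite{Sof} for a finite rank version. What we have not found in the literature is that the same bound already settles the jumps. The passage from weak convergence and convergence of atoms to uniform convergence is used in \cite{LV}, where it is attributed to Elek. Playing a multiplicity against the size of the boundary goes back at least to Delyon and Souillard \cite{DS}, see also \cite{MSY,KLS,Ves}.

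\medskip

Section~\ref{s-results} states the results on $\ZZ^d$, and Section~\ref{s-general} sets up the more general framework in which we prove them. Section~\ref{s-conv} contains the resolvent bound and the convergence theorem. Section~\ref{s-fin} describes the set of jumps. Section~\ref{s-compl} proves two companion results of \cite{Ves}, which are not needed before. The Wegner and Delyon--Souillard type estimates of \cite{Ves} and the non-randomness of the spectral types are separate matters and are not treated here.

\section{Results}
\label{s-results}

Let $X=\ZZ^d$, and let $q_k(\omega)\in[0,\infty]$, $k\in X$, be independent, identically distributed random variables with $p:=\PP\{q_0<\infty\}>0$. The sites in $X(\omega):=\{k\mid q_k(\omega)<\infty\}$ are \emph{active}, the others \emph{closed}. Let $H_0$ be a real symmetric, translation invariant matrix indexed by $X$, with $H_0(k,j)=0$ for $\dist(k,j)\ge R$. Joining $k$ and $j$ whenever $H_0(k,j)\ne0$ splits $X(\omega)$ into \emph{clusters}. The union of the infinite ones is $X^\infty(\omega)$.

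For $G\subset X(\omega)$ let $H_\omega^G$ be the restriction of $H_0+q(\omega)$ to $\ell^2(G)$. It is selfadjoint on the domain of multiplication by $q(\omega)$. Functions of $H_\omega^G$ are extended by zero to $\ell^2(X)$. With $\Lambda_L:=[-L,L]^d\cap\ZZ^d$ we write $H_\omega$ and $H_\omega^L$ for the operators belonging to $G=X(\omega)$ and $G=\Lambda_L\cap X(\omega)$. Define measures of mass at most one on $\RR$ by
\begin{equation}
\label{e-nu}
\nu_\omega^L(\varphi):=|\Lambda_L|^{-1}\Tr\varphi(H_\omega^L),
\qquad
\nu(\varphi):=\EE\,\la\delta_0,\varphi(H_\omega)\delta_0\ra ,
\end{equation}
for bounded Borel functions $\varphi$. Their distribution functions are the normalised counting function $N_\omega^L(E):=\nu_\omega^L(]-\infty,E])$ and the IDS $N(E):=\nu(]-\infty,E])$. Let $\Sigma_{fin}$ be the set of those $E$ for which $H_\omega$ almost surely has a finitely supported eigenfunction with eigenvalue $E$.

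Replacing $X(\omega)$ by $X^\infty(\omega)$ defines $H_\omega^\infty$, $H_\omega^{\infty,L}$, $N_\omega^{\infty,L}$, $N^\infty$ and $\Sigma_{fin}^\infty$.

\begin{thm}
\label{t-conv}
For almost all $\omega$, as $L\to\infty$,
\[
\sup_{E\in\RR}|N_\omega^L(E)-N(E)|\to0
\quad\text{and}\quad
\sup_{E\in\RR}|N_\omega^{\infty,L}(E)-N^\infty(E)|\to0 .
\]
\end{thm}

Uniform convergence passes to left limits, so one may equally count the eigenvalues strictly below $E$. Let $\tilde\Sigma$ be the union of the spectra of the restrictions $H_0^G$ of $H_0$ to finite sets $G\subset X$. If $H_0$ has integer entries, $\tilde\Sigma$ consists of algebraic integers.

\begin{thm}
\label{t-jumps}
\begin{enumerate}[\rm(i)]
\item The set of discontinuities of $N$ is $\Sigma_{fin}$, and that of $N^\infty$ is $\Sigma_{fin}^\infty$.
\item If the $q_k$ are non-trivial and take only the values $0$ and $\infty$, then $\Sigma_{fin}=\tilde\Sigma$, and this set is dense in $\sigma(H_\omega)$ almost surely.
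\item If $H_0$ is the adjacency operator and an infinite cluster exists almost surely, then $\Sigma_{fin}^\infty=\Sigma_{fin}$.
\end{enumerate}
\end{thm}

Part (iii) holds for every distribution of $q_0$. In \cite{Ves} the set of discontinuities is denoted by $\operatorname{supp}\nu_{pp}$.

\medskip

We turn to the two companion results. Let $N_\omega^{con,L}$ be the counting function, again divided by $|\Lambda_L|$, of the restriction to those active sites of $\Lambda_L$ whose cluster is not contained in $\Lambda_L$. Unlike $N_\omega^{\infty,L}$, it is determined by the $q_k$ within distance $R$ of $\Lambda_L$.

\begin{prp}
\label{p-loc}
Almost surely $N_\omega^{con,L}\to N^\infty$ uniformly on $\RR$.
\end{prp}

\begin{prp}
\label{p-log}
Let $H_0$ have integer entries, let the $q_k$ take values in $\{0,\dots,n\}\cup\{\infty\}$, and let $E\in\RR$ be algebraic. There is a constant $C_E$ such that
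\[
N_\omega^L(E+\epsilon)-N_\omega^L(E)\le\frac{C_E}{\log(1/\epsilon)}
\]
for all $L$, $\omega$ and $\epsilon\in\,]0,1[$. The same bound holds for $N_\omega^{\infty,L}$, $N$ and $N^\infty$.
\end{prp}

\section{Generalisations: Amenable group actions and ergodic potentials}
\label{s-general}

Let now $X$ be a connected, locally finite graph. Let a countable amenable group $\Gamma$ act on it by automorphisms, freely and with finitely many orbits, and let $\cF$ contain one vertex from each orbit. We require $H_0(\gamma k,\gamma j)=H_0(k,j)$. The law $\PP$ of $q_k(\omega)=\omega_k$ on $[0,\infty]^X$ is only assumed to be invariant and ergodic under the shifts $(\tau_\gamma\omega)_k=\omega_{\gamma^{-1}k}$.

Fix a tempered F\o lner sequence of finite sets $I_L\subset\Gamma$. This means that $|KI_L\setminus I_L|=o(|I_L|)$ for each finite $K\subset\Gamma$, and that $|\bigcup_{l<L}I_l^{-1}I_L|\le C|I_L|$. Put $\Lambda_L:=I_L^{-1}\cF$. The definitions of Section~\ref{s-results} carry over, with
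\[
\nu(\varphi):=|\cF|^{-1}\sum_{k\in\cF}\EE\,\la\delta_k,\varphi(H_\omega)\delta_k\ra .
\]
The lattice model is the case $X=\Gamma=\ZZ^d$, $\cF=\{0\}$, with cubes for $I_L$.

\begin{thm}
\label{t-general}
Theorem~\ref{t-conv}, Theorem~\ref{t-jumps}\,{\rm(i)} and Propositions~\ref{p-loc} and~\ref{p-log} hold in this setting. If the $q_k$ take only the values $0$ and $\infty$, then $\Sigma_{fin}\subset\tilde\Sigma$. If they are also independent and non-trivial, Theorem~\ref{t-jumps}\,{\rm(ii)} holds.
\end{thm}

We use only two properties of the sets $\Lambda_L$. Let $\partial_s^o\Lambda$ be the set of sites outside $\Lambda$ within distance $s$ of $\Lambda$, and let $\partial_s^i\Lambda:=\partial_s^o(X\setminus\Lambda)$. The first property is
\begin{equation}
\label{e-F}
|\partial_s^o\Lambda_L|+|\partial_s^i\Lambda_L|=o(|\Lambda_L|)\quad\text{for every }s\in\NN .
\end{equation}
Indeed, the $s$-neighbourhood of $\cF$ lies in $K^{-1}\cF$ for some finite $K\subset\Gamma$, so $\partial_s^o\Lambda_L\subset(KI_L\setminus I_L)^{-1}\cF$. The inner boundary lies within distance $s$ of the outer one, and the degrees are bounded.

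The second property comes from the ergodic theorem of Lindenstrauss \cite{Lin}, which states that $|I_L|^{-1}\sum_{\gamma\in I_L}u(\tau_\gamma\omega)\to\EE\,u$ almost surely for integrable $u$. If $F$ is bounded and measurable with $F(\tau_\gamma\omega,\gamma k)=F(\omega,k)$, the choice $u=\sum_{k\in\cF}F(\cdot,k)$ gives
\begin{equation}
\label{e-E}
|\Lambda_L|^{-1}\sum_{k\in\Lambda_L}F(\omega,k)\to|\cF|^{-1}\sum_{k\in\cF}\EE\,F(\cdot,k)
\quad\text{almost surely.}
\end{equation}
This applies to $F(\omega,k)=\la\delta_k,\varphi(H_\omega)\delta_k\ra$, where the limit is $\nu(\varphi)$. That function is measurable, because $H_\omega$ is the strong resolvent limit of its finite restrictions.

\begin{rem}
Freeness of the action is implicit in the normalisations of \cite{Ves}. The fundamental domain there also contains the endpoints of its edges. This alters $\Lambda_L$ by $o(|\Lambda_L|)$ sites and affects neither \eqref{e-F} nor \eqref{e-E}.
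\end{rem}

\section{A resolvent bound \& convergence at all energies}
\label{s-conv}

In this section we prove Theorem~\ref{t-conv} in the general setting. For $\im z>0$ put
\[
\varphi_z(t):=\frac{\im z}{t-z},\qquad\text{so that }|\varphi_z|\le1\text{ on }\RR .
\]

\begin{lem}
\label{l-main}
Let $H$ be a selfadjoint operator, $V$ a finite dimensional subspace of its domain, $\Pi$ the orthogonal projection onto $V$, and $A:=\Pi H|_V$. Let $r$ be the codimension in $V$ of
\[
V_0:=\{f\in V\mid Hf\in V\} .
\]
Then
\begin{equation}
\label{e-main}
\big|\Tr\varphi(A)-\Tr[\Pi\,\varphi(H)]\big|\le2r
\end{equation}
for $\varphi=\varphi_z$, $\im z>0$, and for $\varphi=\chi_{\{E\}}$, $E\in\RR$.
\end{lem}

\begin{proof}
For $f\in V_0$ we have $(A-z)f=(H-z)f$. Hence the operator $\varphi_z(A)-\Pi\,\varphi_z(H)|_V$ on $V$ vanishes on $(A-z)V_0$. Its rank is thus at most $r$ and its norm at most $2$, which proves \eqref{e-main} for $\varphi_z$. As $\eta\searrow0$, the functions $\varphi_{E+i\eta}$ tend to $i\chi_{\{E\}}$ pointwise and boundedly. Both traces are integrals against finite measures, so \eqref{e-main} passes to the limit.
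\end{proof}

We apply the lemma with $H=H_\omega$ and $V=\ell^2(\Lambda_L\cap X(\omega))$, so that $A=H_\omega^L$. A function $f\in V$ lies in $V_0$ as soon as $H_\omega f$ vanishes on $\partial_R^o\Lambda_L$. Therefore
\begin{equation}
\label{e-r}
r\le|\partial_R^o\Lambda_L|=o(|\Lambda_L|) .
\end{equation}
From here to the end of Proposition~\ref{p-equiv}, everything holds word for word with $X^\infty(\omega)$ and $H_\omega^\infty$ in place of $X(\omega)$ and $H_\omega$.

Recall the continuity theorem for Stieltjes transforms, cf.~\cite[\S2.4]{AGZ}. If $\rho_L,\rho$ are measures of mass at most one and $\rho_L(\varphi_z)\to\rho(\varphi_z)$ for a dense set of $z$ in the upper half plane, then $\rho_L\to\rho$ vaguely. (Every vague limit point has the same Stieltjes transform as $\rho$.) In particular, $\liminf\rho_L(J)\ge\rho(J)$ for open $J$.

\begin{proof}[Proof of Theorem~\ref{t-conv}]
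By \eqref{e-main}, \eqref{e-r} and \eqref{e-E} we have almost surely
\[
\nu_\omega^L(\varphi)\to\nu(\varphi)
\]
for the following countably many $\varphi$: the $\varphi_z$ with rational real and imaginary part of $z$, the $\chi_{\{E\}}$ with $\nu(\{E\})>0$, and the constant $1$, for which the two traces in \eqref{e-main} are equal. Fix such an $\omega$. Then $\nu_\omega^L(\RR)\to\nu(\RR)$, and
\begin{equation}
\label{e-liminf}
\liminf_{L\to\infty}\nu_\omega^L(J)\ge\nu(J)\quad\text{if $J$ is an open interval or a point.}
\end{equation}

Given $\epsilon>0$, cut $\RR$ at quantiles of $\nu$ into finitely many points and open intervals, each interval having $\nu$-measure at most $\epsilon$. Every piece $J$ satisfies \eqref{e-liminf} and the total masses converge, so $\nu_\omega^L(J)\to\nu(J)$ for every piece. Any half line lies between two unions of pieces which differ by at most one of the open intervals. Hence $\limsup_L\sup_E|N_\omega^L(E)-N(E)|\le\epsilon$.
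\end{proof}

\section{Finitely supported eigenstates \& the set of jumps}
\label{s-fin}

In this section we prove Theorem~\ref{t-jumps} and the corresponding parts of Theorem~\ref{t-general}. For a Borel set $B\subset\RR$,
\begin{equation}
\label{e-null}
\nu(B)=0\quad\text{implies}\quad\chi_B(H_\omega)=0\text{ almost surely.}
\end{equation}
Indeed, $\EE\,\|\chi_B(H_\omega)\delta_k\|^2$ then vanishes for $k\in\cF$, and by invariance for all $k\in X$. Part (i) of the theorem is contained in the next statement.

\begin{prp}
\label{p-equiv}
For $E\in\RR$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\nu(\{E\})>0$,
\item $E\in\Sigma_{fin}$,
\item $E$ is an eigenvalue of $H_\omega$ with positive probability.
\end{enumerate}
\end{prp}

\begin{proof}
Assume (a). By Theorem~\ref{t-conv}, almost surely $\dim\ker(H_\omega^L-E)/|\Lambda_L|\to\nu(\{E\})>0$. By \eqref{e-r} this dimension exceeds $r$ for large $L$, so the kernel contains some $f\ne0$ from $V_0$. Then $H_\omega f=H_\omega^Lf=Ef$, which proves (b). Clearly (b) implies (c), and (c) implies (a) by \eqref{e-null}.
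\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-jumps}\,{\rm(ii)}]
Let the $q_k$ take only the values $0$ and $\infty$. An eigenfunction of $H_\omega$ with finite support $G$ is an eigenvector of $H_0^G$, so $\Sigma_{fin}\subset\tilde\Sigma$.

Let the $q_k$ also be independent and non-trivial, and let $G$ be finite. With positive probability $G$ is active and $\partial_R^oG$ is closed. In that case every eigenvector of $H_0^G$ is an eigenfunction of $H_\omega$. Proposition~\ref{p-equiv} gives $\tilde\Sigma\subset\Sigma_{fin}$.

As $\tilde\Sigma$ is countable, it lies in $\sigma(H_\omega)$ almost surely. All $\nu_\omega^L$ vanish outside $\tilde\Sigma$, so by Theorem~\ref{t-conv} the measure $\nu$ vanishes outside its closure. By \eqref{e-null} this closure almost surely contains $\sigma(H_\omega)$.
\end{proof}

For part (iii) we adapt the mirror construction of \cite{KE,CCFST,Ves}. We reflect only the shape of a cluster and not the potential on it. Two independent eigenvectors then suffice to satisfy the one linear equation at the site which joins them.

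\begin{proof}[Proof of Theorem~\ref{t-jumps}\,{\rm(iii)}]
Since $H_\omega^\infty$ is a direct summand of $H_\omega$, we have $\Sigma_{fin}^\infty\subset\Sigma_{fin}$. If $p=1$ the two operators coincide. So let $p<1$, which forces $d\ge2$, and let $E\in\Sigma_{fin}$.

For finite $S\subset\ZZ^d$ let $\Omega_S$ be the event that $S$ is active and $E\in\sigma(H_\omega^S)$. It depends only on the $q_k$ with $k\in S$. There are countably many possible supports of a finitely supported eigenfunction, so $\PP(\Omega_S)>0$ for some $S$. Passing to a component and translating, we may assume that $S$ is connected and that its lexicographically largest site is $-e_1$.

Let $S'$ be the mirror image of $S$ in the hyperplane $\{k_1=0\}$, so that $\PP(\Omega_{S'})=\PP(\Omega_S)$. Put $T:=S\cup S'$, and let $W$ be the set of sites outside $T\cup\{0\}$ which are adjacent to $T$. For $j\ge1$ the sites $\pm e_1+je_2$ do not belong to $T$, by the maximality of $-e_1$. Hence the ray $\{je_2\mid j\ge0\}$ avoids $T\cup W$.

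Choose $L$ with $T\cup W\subset\Lambda_{L-1}$, and consider the following events:
\begin{enumerate}[\rm(1)]
\item $\Omega_S$ and $\Omega_{S'}$ occur;
\item $W$ is closed and $\Lambda_L\setminus(T\cup W)$ is active;
\item a neighbour of $\Lambda_L$ starts an infinite active path outside $\Lambda_L$.
\end{enumerate}
They depend on disjoint sets of sites. Each has positive probability, the third because it is implied by $0\in X^\infty(\omega)$. So with positive probability all three occur.

In that case the ray joins the origin to the surface $\Lambda_L\setminus\Lambda_{L-1}$, which is connected and active, and hence to infinity. Thus $T\cup\{0\}\subset X^\infty(\omega)$. Let $f$ and $f'$ be eigenvectors of $H_\omega^S$ and $H_\omega^{S'}$ for $E$, extended by zero. Choose $(a,b)\ne(0,0)$ with $af(-e_1)+bf'(e_1)=0$, and put $g:=af+bf'\ne0$. Since $S$ and $S'$ are not adjacent, $H_\omega g=Eg$ holds on $T$. The only other active site adjacent to $T$ is the origin, where
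\[
(H_\omega g)(0)=g(-e_1)+g(e_1)=0=Eg(0) .
\]
So $E$ is an eigenvalue of $H_\omega^\infty$ with positive probability, and $E\in\Sigma_{fin}^\infty$ by Proposition~\ref{p-equiv}.
\end{proof}

\section{Local approximants and log-H\"older continuity}
\label{s-compl}

It remains to prove the two companion results in the general setting. The first proof is a condensed form of the argument in \cite[\S4]{Ves}.

\begin{proof}[Proof of Proposition~\ref{p-loc}]
Let $D_L$ be the set of sites in $\Lambda_L$ whose cluster is finite and not contained in $\Lambda_L$. The operator defining $N_\omega^{con,L}$ is $H_\omega^{\infty,L}\oplus H_\omega^{D_L}$, so
\[
0\le N_\omega^{con,L}-N_\omega^{\infty,L}\le|D_L|/|\Lambda_L| .
\]
For any $s\in\NN$, a site of $D_L$ lies in $\partial_{sR}^i\Lambda_L$ or in a finite cluster with more than $s$ sites. By \eqref{e-F} and \eqref{e-E}, almost surely
\[
\limsup_{L\to\infty}\frac{|D_L|}{|\Lambda_L|}
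\le\max_{k\in\cF}\PP\{k\text{ lies in a finite cluster with more than $s$ sites}\} .
\]
The right side tends to zero as $s\to\infty$, and Theorem~\ref{t-conv} finishes the proof.
\end{proof}

The second proof uses L\"uck's determinant argument \cite{Lue}. Applying it to an integer polynomial of the matrix avoids the estimates on Galois conjugates in \cite{Far,Ves}. We claim no novelty for this device.

\begin{proof}[Proof of Proposition~\ref{p-log}]
Let $Q\ne0$ be a polynomial with integer coefficients and $Q(E)=0$. Choose $K\ge1$ such that
\[
|Q(t)|\le K\min(1,|t-E|)\quad\text{for }|t|\le\|H_0\|+n ,
\]
and $\epsilon_0\in\,]0,1[$ such that $Q$ has no zero in $]E,E+\epsilon_0]$. Let $A$ be $H_\omega^L$ or $H_\omega^{\infty,L}$, and let $m$ be the number of its eigenvalues in $]E,E+\epsilon]$.

The matrix $Q(A)$ is symmetric with integer entries. The product of its non-zero eigenvalues is, up to sign, a coefficient of its characteristic polynomial, and so has modulus at least one. For $\epsilon\le\epsilon_0$ this gives $1\le K^{|\Lambda_L|}\epsilon^m$. For $\epsilon>\epsilon_0$ we use $m\le|\Lambda_L|$. In both cases
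\[
\frac{m}{|\Lambda_L|}\le\frac{C_E}{\log(1/\epsilon)},\qquad C_E:=\log\max(K,1/\epsilon_0) .
\]
The bounds for $N$ and $N^\infty$ follow from Theorem~\ref{t-conv}.
\end{proof}

\end{document}
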